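\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\lambda}
\newcommand{\vare}{\varepsilon}

\title{A short proof of threshold scattering for focusing NLS on $\R^d\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the focusing NLS
\[
i\pt_t u+\Delta_{x,y}u=-|u|^\alpha u
\]
on $\R^d_x\times\T_y$ with $\alpha\in(\frac4d,\frac4{d-1})$. Luo proved that solutions with positive semivirial and energy below that of the normalized ground state are global and scatter. His proofs use concentration compactness for $d\le4$ and the Dodson--Murphy method for $d\ge5$. We give one short proof for all $d\ge1$. It combines an interaction Morawetz estimate, whose error is an arbitrarily small multiple of a Strichartz integral, with a bound for that integral which is linear in the Morawetz integral. Neither compactness nor a criterion based on dispersive decay is needed. The variational lemma behind the proof also gives short proofs of the existence and $y$-dependence of the ground states and of finite time blow-up.
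\end{abstract}

\section{Introduction and main results}
This paper concerns the long time behavior of the focusing nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
i\pt_t u+\Delta_{x,y}u=-|u|^\alpha u
\end{align}
on the waveguide manifold $\R^d_x\times\T_y$, where $d\ge1$, $\T=\R/2\pi\mathbb Z$ and $\frac4d<\alpha<\frac4{d-1}$. For $d=1$ there is no upper bound on $\alpha$. The nonlinearity is thus mass-supercritical in the $d$ dispersive directions and energy-subcritical in the total dimension $d+1$.

Tzvetkov and Visciglia \cite{TV} developed the Cauchy theory in $H^1(\R^d\times\T)$ and proved that all solutions of the defocusing equation scatter. In the focusing case there are standing waves and blow-up solutions, so a threshold is needed. Luo \cite{Luo1} identified it as follows. Let $M$ and $E$ be the mass and the energy, and define the \textit{semivirial} and the associated minimization problem by
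\begin{gather*}
Q(u):=\|\nabla_xu\|_2^2-\frac{\alpha d}{2(\alpha+2)}\|u\|_{\alpha+2}^{\alpha+2},\\
m_c:=\inf\{E(u):u\in H^1(\R^d\times\T),\ M(u)=c,\ Q(u)=0\}.
\end{gather*}
Our main purpose is to give a simple proof of the following result. It is \cite[Thm.~1.3]{Luo1}, where scattering is proved for $d\le4$, together with the extension to $d\ge5$ in \cite{Luo2}.

\begin{theorem}[Scattering below ground states]\label{thm scattering}
Let $d\ge1$, and let $u$ be an $H^1$-solution of \eqref{nls} with $E(u)<m_{M(u)}$ and $Q(u(0))>0$. Then $u$ is global, and there are $u^\pm\in H^1(\R^d\times\T)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_{x,y}}u^\pm\|_{H^1(\R^d\times\T)}=0.
\]
\end{theorem}

The proof in \cite{Luo1} follows the scheme of Kenig and Merle \cite{KM}. It requires a stability theory, a profile decomposition, and the construction and exclusion of a minimal non-scattering solution. The proof in \cite{Luo2} adapts the method of Dodson and Murphy \cite{DM}. There an interaction Morawetz estimate produces long intervals on which the solution is small, and a separate scattering criterion controls the distant past by integrating the dispersive estimate in time. This last step confines the method to $d\ge3$, also in its recent version for partial harmonic confinement \cite{LMSZ}; the planar argument of \cite{ADM} is for radial data. Both \cite{Luo1} and \cite{Luo2} use non-admissible Strichartz estimates and fractional calculus on $\T$.

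Our proof consists of two inequalities for the function $P(t)=\|u(t)\|_{\alpha+2}^{\alpha+2}$. For certain exponents $\sigma<1<\gamma$, every compact interval $J$ and every integer $N\ge1$,
\begin{align}
\int_JP^\sigma\,dt&\le C+C\int_JP^\gamma\,dt,\label{S}\\
\int_JP^\gamma\,dt&\le C2^N+CN^{-\frac{1-\sigma}2}\int_JP^\sigma\,dt,\label{M}
\end{align}
with $C$ independent of $J$ and $N$. Fixing a large $N$ gives a global space-time bound, and scattering follows. Inequality \eqref{S} comes from the Strichartz estimate for a single admissible pair. Inequality \eqref{M} is an interaction Morawetz estimate, and the point is the form of its error. Below the threshold the error is $O(N^{-1/2})$ at each time, which cannot be integrated over $\R$. But since our weight is convex, the error is also $O(P)$. The smaller of these two bounds is at most a constant times $N^{-(1-\sigma)/2}P^\sigma$, which can be absorbed.

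Several ingredients are borrowed. Interaction Morawetz estimates originate in \cite{CKSTT}. Writing their linear part as a square is due to Planchon and Vega \cite{PV}, and convex weights were used on $\R^d\times\T$ in \cite{TV}. Averaging the weight over many scales comes from \cite{Dodson,DM}, and absorbing Morawetz errors by Strichartz bounds is in the spirit of Dodson's long-time Strichartz estimates \cite{Dodson}. Su and Zhao \cite{SZ} recently combined the Planchon--Vega identity with the diamagnetic inequality, as we do, and closed their estimate together with an auxiliary space-time bound, in order to exclude a minimal counterexample for the energy-critical NLS on $\R^3$. What appears to be new here is the pair \eqref{S}--\eqref{M}, which holds for every solution below the threshold and in every dimension.

The proof of Theorem \ref{thm scattering} uses no result of \cite{Luo1,Luo2}, not even that $m_c$ is attained. To show that the threshold is sharp, we also give short proofs of the other three theorems of \cite{Luo1}.

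\begin{theorem}[Existence of ground states]\label{thm existence}
For every $c>0$, the infimum $m_c$ is attained by a positive function $u_c$, which solves $-\Delta_{x,y}u_c+\beta u_c=u_c^{\alpha+1}$ for some $\beta>0$.
\end{theorem}

Let $\mu_c\ge m_c$ be the infimum defining $m_c$, restricted to functions independent of $y$. In \cite{Luo1} this number is written $2\pi\widehat m_{(2\pi)^{-1}c}$.

\begin{theorem}[$y$-dependence of ground states]\label{thm dependence}
There is $c_*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item If $c<c_*$, then $m_c<\mu_c$ and every minimizer of $m_c$ depends on $y$.
\item If $c\ge c_*$, then $m_c=\mu_c$. If $c>c_*$, then no minimizer of $m_c$ depends on $y$.
\end{itemize}
\end{theorem}

\begin{theorem}[Finite time blow-up]\label{thm blow up}
An $H^1$-solution of \eqref{nls} with $|x|u(0)\in L^2$, $E(u)<m_{M(u)}$ and $Q(u(0))<0$ blows up in finite time.
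\end{theorem}

\subsubsection*{Outline of the paper}
Section \ref{sec variational} contains the variational estimates, and Section \ref{sec scattering} completes the proof of Theorem \ref{thm scattering}. Section \ref{sec ground}, which is not needed for scattering, proves Theorems \ref{thm existence}--\ref{thm blow up}.

\subsection{Notation and definitions}
We write $A\lesssim B$ for $A\le CB$, and $\la x\ra=(1+|x|^2)^{1/2}$. The norms $\|\cdot\|_r$ and $\|\cdot\|_{H^1}$ are taken on $\R^d\times\T$. We fix
\[
p:=\alpha+2,\quad k:=\frac{\alpha d}{2p},\quad \sigma:=\frac4{\alpha d},\quad q:=\sigma p,\quad \theta:=1-\frac{\alpha(d-1)}4,\quad\gamma:=1+\frac1\theta.
\]
The assumptions on $\alpha$ give $0<\sigma<1$, $q>2$, $0<4\theta<\alpha$ and $H^1\subset L^p$. Set
\[
M(v):=\|v\|_2^2,\qquad P(v):=\|v\|_p^p,\qquad E(v):=\tfrac12\|\nabla_{x,y}v\|_2^2-\tfrac1pP(v).
\]
Then $Q(v)=\|\nabla_xv\|_2^2-kP(v)$, and
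\begin{align}
I(v):=E(v)-\tfrac12Q(v)&=\tfrac12\|\pt_yv\|_2^2+\tfrac{k(1-\sigma)}2P(v),\label{def I}\\
E(v)-\tfrac\sigma2Q(v)&=\tfrac12\|\pt_yv\|_2^2+\tfrac{1-\sigma}2\|\nabla_xv\|_2^2.\label{kinetic}
\end{align}
The scaling $v^s(x,y):=s^{d/2}v(sx,y)$ preserves $M(v)$ and $\|\pt_yv\|_2$. It multiplies $\|\nabla_xv\|_2^2$ by $s^2$ and $P(v)$ by $s^{2/\sigma}$. Finally, $F(u):=|u|^\alpha u$ and
\[
\|v\|_{\W^r}:=\sum_{D\in\{1,\pt_{x_1},\dots,\pt_{x_d},\pt_y\}}\|Dv\|_{L^r_xL^2_y}.
\]

\section{Variational estimates below ground states}\label{sec variational}
\subsection{Coercivity of the semivirial}
For $v\in H^1\setminus\{0\}$ define
\[
\Lambda(v):=\Big(\frac{\|\nabla_xv\|_2^2}{kP(v)}\Big)^{\frac1{1-\sigma}},\qquad
\Phi(v):=\tfrac12\|\pt_yv\|_2^2+\tfrac{k(1-\sigma)}2\Lambda(v)P(v).
\]
We have $Q(v^s)=0$ exactly when $s^{2/\sigma}=\Lambda(v)$, and for this $s$ we have $E(v^s)=I(v^s)=\Phi(v)$. Hence
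\begin{align}\label{reduced}
m_c=\inf\{\Phi(v):M(v)=c\}.
\end{align}

\begin{lemma}\label{lem gap}
If $v\in H^1$ and $0<M(v)\le c$, then $m_c\le\Phi(v)\le\max\{1,\Lambda(v)\}I(v)$.
\end{lemma}

\begin{proof}
The second inequality is clear from \eqref{def I}. For the first we add the missing mass far away, as in \cite{BJL,Luo1}. Since $\Phi$ is continuous on $H^1\setminus\{0\}$ and cutting off does not increase the mass, we may assume that $v$ has compact support. Choose $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $2\pi\|\psi\|_{L^2_x}^2=c-M(v)$, and put $v_n=v+n^{-d/2}\psi(x/n)$. For large $n$ the two supports are disjoint, so $M(v_n)=c$. Moreover $\pt_yv_n=\pt_yv$, $\nabla_xv_n\to\nabla_xv$ in $L^2$, and $v_n\to v$ in $L^p$. Thus $m_c\le\Phi(v_n)\to\Phi(v)$.
\end{proof}

Fix $0<E_0<m_c$ and define $\delta>0$ by $1+\delta=(m_c/E_0)^{1-\sigma}$. If $0<M(v)\le c$ and $I(v)\le E_0$, the lemma forces $\Lambda(v)\ge m_c/E_0$. Therefore
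\begin{align}\label{coercive}
M(v)\le c,\quad I(v)\le E_0\qquad\Longrightarrow\qquad\|\nabla_xv\|_2^2\ge(1+\delta)kP(v).
\end{align}
Both hypotheses survive multiplication of $v$ by a function of $x$ with values in $[0,1]$. This lets us insert a slowly varying weight.

\begin{lemma}[Weighted coercivity]\label{lem weighted}
Let $f\ge0$ satisfy $M(f)\le c$, $I(f)\le E_0$ and $\|f\|_{H^1}\le A$. Let $0<\vare\le1$, and let $w:\R^d\to[0,c]$ be Lipschitz with $|\nabla w|\le c\vare^2$. Then
\[
\int w|\nabla_xf|^2\,dxdy\ge(1+\delta)k\int wf^p\,dxdy-C\vare,
\]
where $C$ depends only on $d,\alpha,c,E_0,A$.
\end{lemma}

\begin{proof}
For $\ld\in[0,c]$ let $\chi_\ld=\min\{1,(w-\ld)_+/\vare\}$. Then $1_{\{w\ge\ld+\vare\}}\le\chi_\ld\le1_{\{w>\ld\}}$ and $|\nabla\chi_\ld|\le c\vare$. Applying \eqref{coercive} to $\chi_\ld f$ gives
\[
(1+\delta)k\int_{\{w\ge\ld+\vare\}}f^p\le\|\nabla_x(\chi_\ld f)\|_2^2\le\int_{\{w>\ld\}}|\nabla_xf|^2+C\vare.
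\]
Integrate over $\ld\in[0,c]$. The two indicator functions integrate to $(w-\vare)_+\ge w-\vare$ and to $w$, respectively. Since $P(f)\lesssim A^p$, the claim follows.
\end{proof}

\subsection{Local mass and potential energy}
The next lemma is a quantitative form of Lions' vanishing lemma \cite{Lions}. Tile $\R^d$ by unit cubes $K$, and let $M_K$ and $P_K$ be the integrals of $|v|^2$ and $|v|^p$ over $K\times\T$.

\begin{lemma}\label{lem cubes}
If $\|v\|_{H^1}\le A$, then, with constants depending only on $d,\alpha,A$,
\begin{align}\label{cubes}
P_K\lesssim M_K^\theta\|v\|_{H^1(K\times\T)}^2\qquad\text{and}\qquad P(v)^\gamma\lesssim\sum_KM_KP_K.
\end{align}
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality in dimension $d+1$ gives $P_K\lesssim M_K^\theta\|v\|_{H^1(K\times\T)}^{\alpha(d+1)/2}$. Since $\alpha(d+1)/2>2$, this proves the first bound. It implies $P_K^{1+\theta}\lesssim(M_KP_K)^\theta\|v\|^2_{H^1(K\times\T)}$. By H\"older's inequality,
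\[
P(v)=\sum_KP_K\lesssim\Big(\sum_KM_KP_K\Big)^{\frac\theta{1+\theta}}\|v\|_{H^1}^{\frac2{1+\theta}}.\qedhere
\]
\end{proof}

\section{Scattering below ground states}\label{sec scattering}
\subsection{Strichartz bounds}
We quote two standard facts from \cite[Thm.~1.1, Rem.~1.2, Prop.~2.2]{TV}. First, for $H^1$ data, \eqref{nls} has a unique solution in $C_tH^1$ on an interval whose length depends only on the $H^1$-norm of the data, and this solution conserves $M$ and $E$. Second, since $\frac2q+\frac dp=\frac d2$ and $q>2$, for every interval $J\ni t_0$ we have the Strichartz estimate
\begin{align}\label{strichartz}
\|v\|_{L^\infty_tH^1(J)}+\|v\|_{L^q_t\W^p(J)}\lesssim\|v(t_0)\|_{H^1}+\|(i\pt_t+\Delta_{x,y})v\|_{L^{q'}_t\W^{p'}(J)}.
\end{align}
The same holds without derivatives, that is, with $L^2$ and $L^r_xL^2_y$ in place of $H^1$ and $\W^r$.

\begin{lemma}[Nonlinear estimate]\label{lem nonlinear}
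Let $b:=\frac\alpha{\alpha+4}$ and $\nu:=\frac\alpha{4\theta}>1$. Then
\begin{align}\label{nonlinear}
\|F(v)\|_{L^{q'}_t\W^{p'}(J)}\lesssim\Big(\int_JP(v)^\nu\,dt\Big)^{\frac b\nu}\|v\|_{L^q_t\W^p(J)}^{1+2b}.
\end{align}
\end{lemma}

\begin{proof}
For a function $g$ on $\T$, the fundamental theorem of calculus gives
\[
\|g\|_{L^\infty_y}^{1+p/2}\lesssim\int_\T|g|^{p/2}(|g|+|\pt_yg|)\,dy\lesssim\|g\|_{L^p_y}^{p/2}\|g\|_{H^1_y}.
\]
By H\"older's inequality in $x$, it follows that $\|v\|_{L^p_xL^\infty_y}^\alpha\lesssim P(v)^b\|v\|_{\W^p}^{2b}$. Since $|DF(v)|\lesssim|v|^\alpha|Dv|$ and $\frac1{p'}=\frac{\alpha+1}p$, we obtain
\[
\|F(v)\|_{\W^{p'}}\lesssim\|v\|^\alpha_{L^p_xL^\infty_y}\|v\|_{\W^p}\lesssim P(v)^b\|v\|_{\W^p}^{1+2b}.
\]
H\"older's inequality in $t$ finishes the proof, because $\frac b\nu+\frac{2+2b}q=\frac{4\theta}{\alpha+4}+\frac{\alpha d}{\alpha+4}=1$.
\end{proof}

As $P(v)\lesssim\|v\|_{H^1}^p$, the first factor in \eqref{nonlinear} is small on short intervals. There the Duhamel map preserves a ball of $L_t^\infty H^1\cap L^q_t\W^p$, and the same estimate for differences makes it a contraction in the metric of $L^q_tL^p_xL^2_y$. By uniqueness, every solution therefore belongs to $L^q_t\W^p$ on compact subintervals of its lifespan.

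For the rest of this section, $u$ is a solution as in Theorem \ref{thm scattering}. We put $c=M(u)$ and $E_0=E(u)$, and abbreviate $P=P(u(t))$. Note that $E_0>0$ by \eqref{def I}. \emph{All constants depend only on $d,\alpha,c,E_0$}, unless a subscript indicates otherwise.

\begin{lemma}\label{lem global}
The solution $u$ is global, and $I(u(t))\le E_0$ and $\|u(t)\|_{H^1}\lesssim1$ for all $t$. For every compact interval $J$,
\begin{align}\label{linear bound}
\int_JP^\sigma\,dt\lesssim\|u\|_{L^q_t\W^p(J)}^q\lesssim1+\int_JP^\nu\,dt.
\end{align}
\end{lemma}

\begin{proof}
If $Q(u(t))=0$ at some time, then $E_0\ge m_c$, which is false. So $Q(u(t))>0$ throughout the lifespan. Now \eqref{def I} and \eqref{kinetic} give the two uniform bounds, and the $H^1$ bound makes $u$ global.

The first inequality in \eqref{linear bound} holds because $P^\sigma=\|u\|_p^q$ and $H^1_y\subset L^p_y$. For the second, split $J$ into at most $1+\vare^{-1}\int_JP^\nu\,dt$ intervals, on each of which $\int P^\nu\,dt\le\vare$. On any subinterval of one of these, \eqref{strichartz} and \eqref{nonlinear} show that $X=\|u\|_{L^q_t\W^p}$ satisfies $X\le C+C\vare^{b/\nu}X^{1+2b}$. For a fixed small $\vare$, a continuity argument gives $X\le2C$. Now sum the $q$-th powers over the intervals.
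\end{proof}

\subsection{An interaction Morawetz estimate}
\begin{lemma}\label{lem morawetz}
Inequality \eqref{M} holds for every compact interval $J$ and every integer $N\ge1$.
\end{lemma}

\begin{proof}
The proof has three steps.

\subsubsection*{Step 1: A convex and almost isotropic weight}
On $\R^d$ define
\[
a(x):=\frac1N\sum_{n=1}^N4^n\la2^{-n}x\ra,\qquad\phi(x):=\frac1N\sum_{n=1}^N\la2^{-n}x\ra^{-1}.
\]
The Hessian of $4^n\la2^{-n}x\ra$ is the positive matrix $\la\xi\ra^{-1}\mathrm{Id}-\la\xi\ra^{-3}\xi\otimes\xi$, where $\xi=2^{-n}x$. We have $\la\xi\ra^{-3}|\xi|^2\le\min\{|\xi|^2,|\xi|^{-1}\}$, and the sum of these minima over $n$ is at most $4$. Hence
\begin{align}\label{weight}
\max\Big\{0,\phi-\frac4N\Big\}\mathrm{Id}\le\nabla^2a\le\phi\,\mathrm{Id},\qquad|\nabla a|\le2^N,\qquad\la x\ra^{-1}\le\phi\le1,\qquad|\nabla\phi|\le\frac1N.
\end{align}

\subsubsection*{Step 2: The interaction identity}
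Set
\[
\rho:=\int_\T|u|^2\,dy,\qquad j:=\int_\T\mathrm{Im}(\bar u\nabla_xu)\,dy,\qquad T:=\int_\T\mathrm{Re}(\nabla_x\bar u\otimes\nabla_xu)\,dy.
\]
After integration over $\T$, the local conservation laws of \eqref{nls} read
\begin{align}\label{laws}
\pt_t\rho=-2\operatorname{div}j,\qquad\pt_tj=-2\operatorname{div}T+\frac12\nabla\Delta\rho+\frac\alpha p\nabla\int_\T|u|^p\,dy.
\end{align}
A tilde will denote evaluation at a second point $(\tilde x,\tilde y)$. The action
\[
z(t):=\iint\nabla a(x-\tilde x)\cdot j(t,x)\,\rho(t,\tilde x)\,dxd\tilde x
\]
satisfies $|z(t)|\lesssim2^N$. Write $H=\nabla^2a(x-\tilde x)$. Using \eqref{laws} and integrating by parts, we find
\[
z'=\iint\Big(2\tilde\rho\operatorname{tr}(HT)-2Hj\cdot\tilde j+\frac12H\nabla\rho\cdot\nabla\tilde\rho\Big)dxd\tilde x-\frac\alpha p\int(\operatorname{tr}H)|u|^p|\tilde u|^2.
\]
Here and below, integrals involving both points, with no differentials shown, are over $(\R^d\times\T)^2$. As in \cite{PV}, the first integral is a square. Indeed, let
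\[
Z:=(\nabla_x+\nabla_{\tilde x})(u\bar{\tilde u})=\bar{\tilde u}\,\nabla_xu+u\,\nabla_{\tilde x}\bar{\tilde u}.
\]
In the expansion of $HZ\cdot\bar Z$, the two diagonal terms each contribute $\tilde\rho\operatorname{tr}(HT)$, since $\nabla^2a$ is even. The cross term is $2\,\mathrm{Re}\,[H(\bar u\nabla_xu)\cdot(\bar{\tilde u}\nabla_{\tilde x}\tilde u)]$, and $\int_\T\bar u\nabla_xu\,dy=\frac12\nabla\rho+ij$. Therefore
\begin{align}\label{identity}
z'=\int HZ\cdot\bar Z-\frac\alpha p\int(\operatorname{tr}H)|u|^p|\tilde u|^2.
\end{align}

To justify this for $H^1$-solutions, do the computation for a spatial mollification $u_\eta$ of $u$. It solves the linear equation with forcing $-F_\eta$, the mollification of $-F(u)$. On compact intervals, $u_\eta\to u$ in $C_tH^1\cap L^q_t\W^p$ and $F_\eta\to F(u)$ in $L^{q'}_t\W^{p'}$. The source terms in the mass and momentum laws are $-2\,\mathrm{Im}(\bar u_\eta F_\eta)$ and $\mathrm{Re}(\bar u_\eta\nabla_xF_\eta-\bar F_\eta\nabla_xu_\eta)$. They thus converge in $L^1_{t,x,y}$ to $0$ and $\frac\alpha p\nabla_x|u|^p$. Since $\nabla a$ and $\nabla^2a$ are bounded, the time-integrated form of \eqref{identity} passes to the limit. Its right-hand side is continuous in $t$, so \eqref{identity} holds.

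\subsubsection*{Step 3: Two lower bounds}
Put
\[
f:=|u|,\qquad w:=\phi*\rho,\qquad G:=\int wf^p\,dxdy.
\]
By \eqref{weight} we have $0\le w\le c$ and $|\nabla w|\le c/N$. Also $\frac\alpha p\operatorname{tr}H\le2k\phi(x-\tilde x)$, so the last term in \eqref{identity} is at least $-2kG$. Since $H\ge0$ and $G\le cP$, our first lower bound is
\begin{align}\label{first}
z'\ge-2kG\ge2\delta kG-CP.
\end{align}

For the second, we use $H\ge(\phi-\frac4N)\mathrm{Id}$, the bound $\int|Z|^2\lesssim1$, and the diamagnetic inequality $|Z|\ge|(\nabla_x+\nabla_{\tilde x})(f\tilde f)|$. They give
\begin{align*}
\int HZ\cdot\bar Z&\ge\int\phi(x-\tilde x)\,|\tilde f\,\nabla_xf+f\,\nabla_{\tilde x}\tilde f|^2-\frac CN\\
&=2\int w|\nabla_xf|^2\,dxdy+\frac12\int_{\R^d}\nabla w\cdot\nabla\rho\,dx-\frac CN.
\end{align*}
The middle term is $O(1/N)$, because $\|\nabla\rho\|_{L^1_x}\le2\|u\|_2\|\nabla_xu\|_2$. Moreover $M(f)=c$ and $I(f)\le I(u)\le E_0$, so Lemma \ref{lem weighted} applies with $\vare=N^{-1/2}$. We obtain
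\begin{align}\label{second}
z'\ge2\int w|\nabla_xf|^2\,dxdy-2kG-\frac CN\ge2\delta kG-CN^{-\frac12}.
\end{align}

Finally, $\phi\ge\la x\ra^{-1}$ implies $w\gtrsim M_K$ on each unit cube $K$. Hence $G\gtrsim\sum_KM_KP_K\gtrsim P^\gamma$ by Lemma \ref{lem cubes}. Taking the better of \eqref{first} and \eqref{second}, we conclude that
\[
C^{-1}P^\gamma\le z'+C\min\{P,N^{-\frac12}\}\le z'+CN^{-\frac{1-\sigma}2}P^\sigma.
\]
Integrating over $J$ and using $|z|\lesssim2^N$ gives \eqref{M}.
\end{proof}

\subsection{Proof of Theorem \ref{thm scattering}}
\begin{proof}
Global existence is part of Lemma \ref{lem global}. Since $P$ is bounded and $\nu>\sigma$, for every $\vare>0$ we have
\[
P^\nu\le\vare^{\nu-\sigma}P^\sigma+C_\vare P^\gamma,
\]
as one sees by treating $P\le\vare$ and $P>\vare$ separately. Insert this into \eqref{linear bound}. For a fixed small $\vare$ the first term is absorbed, which proves \eqref{S}. Combined with \eqref{M}, this gives
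\[
\int_JP^\sigma\,dt\le C2^N+CN^{-\frac{1-\sigma}2}\int_JP^\sigma\,dt.
\]
The integral is finite and $C$ is independent of $N$ and $J$. Fix $N$ so that the last coefficient is at most $\frac12$, and let $J$ exhaust $\R$. Then $\int_\R P^\sigma\,dt\lesssim1$, and hence $\int_\R P^\nu\,dt\lesssim1$. By \eqref{linear bound} and \eqref{nonlinear},
\[
\|u\|_{L^q_t\W^p(\R)}+\|F(u)\|_{L^{q'}_t\W^{p'}(\R)}\lesssim1.
\]
Duhamel's formula and \eqref{strichartz} now yield
\[
\|e^{-it_2\Delta_{x,y}}u(t_2)-e^{-it_1\Delta_{x,y}}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^{q'}_t\W^{p'}([t_1,t_2])}\to0
\]
as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. So $e^{-it\Delta_{x,y}}u(t)$ has limits $u^\pm$ in $H^1$, as required.
\end{proof}

\section{Ground states and finite time blow-up}\label{sec ground}
Working with the reduced functional $\Phi$, as in \cite{JL}, and minimizing over a ball of $L^2$, as in \cite{BM}, avoids the mountain pass and deformation arguments of \cite{Luo1}.

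\subsection{Proof of Theorem \ref{thm existence}}
\begin{proof}
Let $(v_n)$ be a minimizing sequence with $M(v_n)=c$ and $Q(v_n)=0$. It is bounded in $H^1$ by \eqref{kinetic}. Sobolev's inequality, applied to $v_n^s$ with $s=\|\nabla_xv_n\|_2^{-1}$, gives $P(v_n)\lesssim\|\nabla_xv_n\|_2^{2/\sigma}=(kP(v_n))^{1/\sigma}$. Hence $P(v_n)\gtrsim1$.

For each $y$, replace $v_n(\cdot,y)$ by its symmetric decreasing rearrangement. This preserves $M$ and $P$. It increases neither $\|\nabla_xv_n\|_2$, by the P\'olya--Szeg\H{o} inequality, nor $\|\pt_yv_n\|_2$, since rearrangement is a contraction on $L^2_x$; see \cite{LL}. So it does not increase $\Phi$. Now $\int_\T v_n^2\,dy\lesssim|x|^{-d}$, and the first bound in \eqref{cubes} gives $\int_{|x|>R}v_n^p\lesssim R^{-d\theta}$ for large $R$. By Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^p$ to some $v\ge0$. Then $v\ne0$, $M(v)\le c$ and $\Phi(v)\le m_c$. By Lemma \ref{lem gap}, $v$ minimizes $\Phi$ on $\{0<M\le c\}$. Since $\Phi(v^s)=\Phi(v)$, we may assume $Q(v)=0$, that is, $\Lambda(v)=1$.

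The functional $\Phi$ is a smooth function of $\|\nabla_xv\|_2^2$, $\|\pt_yv\|_2^2$ and $P(v)$. Where $\Lambda=1$, its three partial derivatives are $\frac12$, $\frac12$ and $-\frac1p$, so $\Phi'(v)=E'(v)$. The Lagrange multiplier rule for the constraint $M\le c$ therefore gives
\[
-\Delta_{x,y}v+\beta v=v^{\alpha+1},\qquad\beta\ge0,\qquad\beta\,(c-M(v))=0.
\]
By subcritical elliptic regularity, the periodic extension of $v$ lies in $C^2(\R^{d+1})$. We exclude $\beta=0$ by a Liouville theorem, as in \cite{Luo1}. For $n\ge3$ and $1<r<\frac{n+2}{n-2}$, the only non-negative $C^2$-solution of $-\Delta v=v^r$ on $\R^n$ is zero \cite{GS}; this covers $d\ge2$. For $d=1$ it suffices that non-negative superharmonic functions on $\R^2$ are constant. Thus $\beta>0$ and $M(v)=c$. The strong maximum principle gives $v>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm dependence}}
\begin{proof}
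We rescale the mass to $1$, following \cite{TTV,Luo1}. Write $\Phi(v)=\frac12\|\pt_yv\|_2^2+\Phi_0(v)$. Then $\Phi_0(\sqrt c\,v)=c^{-\ell}\Phi_0(v)$ with $\ell=\frac{q-2}{2(1-\sigma)}>0$. By \eqref{reduced} and its analogue for $\mu_c$,
\[
c^\ell\mu_c=\mu_1,\qquad c^\ell m_c=g(c^{1+\ell}),\qquad\text{where}\quad g(\ld):=\inf_{M(v)=1}\Big(\frac\ld2\|\pt_yv\|_2^2+\Phi_0(v)\Big).
\]
The function $g$ is non-decreasing and concave, hence continuous on $(0,\infty)$, and $0<g\le\mu_1$.

First, $g(\ld)\to0$ as $\ld\to0$. Indeed, take a $y$-independent $v$ with $M(v)=1$, and $h\in H^1(\T)$ with $\int_\T|h|^2=2\pi$ and $\int_\T|h|^p$ arbitrarily large. Multiplying $v$ by $h(y)$ preserves $M(v)$ and $\|\nabla_xv\|_2$ and makes $P$ arbitrarily large. So $\Phi_0(hv)$ is arbitrarily small.

Second, $g(\ld)=\mu_1$ for large $\ld$. Let $u_c$ be given by Theorem \ref{thm existence}, let $u_{\rm av}$ be its mean in $y$, and put $r=u_c-u_{\rm av}$. We test the equation with $r$, as in the classical argument for Neumann problems \cite{LNT}. The Sobolev and Poincar\'e inequalities give
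\[
\|\nabla_{x,y}r\|_2^2\le\int\big(F(u_c)-F(u_{\rm av})\big)r\,dxdy\lesssim\|u_c\|_p^\alpha\|r\|_p^2\lesssim\|u_c\|_p^\alpha\|\nabla_{x,y}r\|_2^2,
\]
with constants independent of $c$. Since $P(u_c)\lesssim I(u_c)=m_c\le\mu_1c^{-\ell}$, we get $r=0$ for large $c$. For such $c$ we have $m_c=\mu_c$.

Consequently $\{g=\mu_1\}=[\ld_*,\infty)$ for some $\ld_*\in(0,\infty)$. Define $c_*$ by $c_*^{1+\ell}=\ld_*$. Then $m_c<\mu_c$ exactly when $c<c_*$, and in that case every minimizer depends on $y$. If $c>c_*$ and a minimizer $\sqrt c\,v$ depended on $y$, we would have
\[
\mu_1=g(\ld_*)\le\frac{\ld_*}2\|\pt_yv\|_2^2+\Phi_0(v)<g(c^{1+\ell})=\mu_1,
\]
which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm blow up}}
\begin{proof}
Let $c=M(u)$. As in Lemma \ref{lem global}, $Q(u(t))$ never vanishes, so it stays negative and $\Lambda(u(t))<1$. Lemma \ref{lem gap} gives $m_c\le I(u(t))=E(u)-\frac12Q(u(t))$. Glassey's virial identity \cite{Glassey} in the $x$-variable, which follows from \eqref{laws} by the usual truncation of the weight $|x|^2$, then yields
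\[
\frac{d^2}{dt^2}\int|x|^2|u|^2\,dxdy=8Q(u(t))\le-16\,(m_c-E(u))<0.
\]
Since the integral is non-negative, the lifespan is bounded.
\end{proof}

\end{document}
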